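\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,natbib}
\usepackage[margin=2cm]{geometry}
\newtheorem{theo}{Theorem}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\newcommand\R{\mathbb{R}}
\newcommand\E{\mathbb{E}}
\renewcommand\P{\mathbb{P}}
\newcommand\TT{\mathbb{T}}
\newcommand\F{\mathcal{F}}
\newcommand\CC{\mathcal{C}}
\newcommand\DD{\mathcal{D}}
\newcommand{\1}{{\mathbf 1}}
\newcommand\vide{\varnothing}
\DeclareMathOperator\dist{dist}

\title{Birth-death-move processes with unbounded population: sharp conditions and optimal rates for the estimation of their intensity functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent A birth-death-move process describes individuals that appear, move and disappear, at rates depending on their current configuration. Lavancier and Le Gu\'evel proved that a kernel estimator of these rates is consistent when the population is bounded and, for discrete data, when the sampling step $\Delta$ is small compared to a high power of the bandwidth. We remove both restrictions. We prove an exponential inequality for the estimator that requires no bound on the population, no global bound on the intensities and no ergodicity. From it we derive necessary and sufficient conditions for consistency, a central limit theorem and an oracle inequality for a data-driven bandwidth. We then find the minimax rate jointly in the horizon $T$ and in $\Delta$. For intensities of smoothness $s>0$ in dimension $p$, and an unknown motion whose displacements over a time $t$ are of order at most $t^a$, this rate is
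\[T^{-s/(2s+p)}+\Delta^{a\min\{s,\,2s/(s+1)\}}.\]
The kernel estimator attains it for $s\le1$, and an extrapolated local polynomial estimator attains it for $s>1$.
\end{abstract}

\section{Introduction}

Video sequences of proteins in a cell, like repeated surveys of plants or animals, show individuals that are born, move for some time and die. \cite{LL}, hereafter LL, modelled such data by birth-death-move processes, which add a Markov motion to the spatial birth-death processes of \cite{preston}. They proposed a kernel estimator $\hat\gamma(x)$ of the birth, death or total intensity $\gamma$ at a configuration $x$. For a path observed on $[0,T]$, their main result (Proposition~1) is
\begin{equation}\label{LL}
\P(|\hat\gamma(x)-\gamma(x)|>\epsilon)\le c_\epsilon\Big(\frac1{Tv_T}+w_T^2\Big),
\end{equation}
where $v_T$ is the stationary mass of the kernel and $w_T$ is a bias term. It rests on their hypothesis (H1), by which the population never exceeds some size $n^*$. For observations with step $\Delta$, their Proposition~3 needs two more hypotheses, (H5) and (H6). With a Lipschitz kernel of bandwidth $h$ in dimension $p$, and displacements of order $t^a$, these amount to $\Delta^a=o(h^{2p+1})$. This is severe, since $p=nd$ for $n$ points in $\R^d$. Our aim is to find which conditions are really needed, and how accurate any estimator can be for given $T$ and $\Delta$.

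To our knowledge these two propositions are still the best non-parametric results for this model. \cite{LLM} proved geometric ergodicity without a maximal size, for Feller processes with bounded intensity, and \cite{BL} developed parametric inference from continuous observations, also with bounded intensity. In related models, \cite{HHL} obtained minimax rates for the death rate of one-dimensional branching diffusions. For the jump rate of piecewise-deterministic processes, \cite{AM} and \cite{AD} proved central limit theorems and \cite{KS} obtained nearly minimax rates. These statistical works concern ergodic processes whose jumps are observed exactly. \cite{HHB} treat discretely observed branching diffusions, but estimate the diffusion coefficient.

Section~\ref{sec:model} presents the model, without (H1). In Section~\ref{sec:est} we prove an exponential inequality for continuous observations and arbitrary grids (Theorem~\ref{main}). Under (H1) it replaces $1/(Tv_T)$ in \eqref{LL} by $\exp(-c\epsilon^2Tv_T)$. It also gives rates for all recurrent processes, null recurrent ones included, and it does not tie $\Delta$ to the bandwidth. We then show that the conditions $Tv_T\to\infty$ and $w_T\to0$ of LL are necessary, and we treat asymptotic normality and bandwidth selection. Section~\ref{sec:minimax} gives the minimax rate for every smoothness $s>0$ and every relative size of $T$ and $\Delta$ (Theorem~\ref{minimax}). The exponent of $\Delta$ changes form at $s=1$, which we have not seen elsewhere.

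Several tools are borrowed. Cutting paths at the empty configuration goes back to \cite{preston}. We bound cycle integrals by Kac's moment formula \citep{FP}, in the spirit of the regenerative deviation inequalities of \cite{LoLo}. Replacing ergodicity by an observed occupation time is the approach of \cite{DG} in regression, and our selection rule follows \cite{GL}. Aliasing as an obstacle to identification is classical for linear systems \citep{phillips}. We also use Richardson extrapolation, local polynomials and the two-point method; see \cite{tsybakov} for the last two. All proofs are in the supplementary material below.

\section{Spatial birth-death-move processes}\label{sec:model}

\subsection{Definition and notation}

The state space is a union $E=\bigcup_{n\ge0}E_n$ of disjoint Polish spaces, with $E_0=\{\vide\}$, and $n(y)=n$ for $y\in E_n$. The intensities $\beta,\delta:E\to\R_+$ are continuous, $\delta(\vide)=0$ and $\alpha=\beta+\delta$. After each jump, the process $X$ follows a copy of a continuous homogeneous Markov process $Y$, which stays in the space $E_n$ where it starts. Given this copy, the time to the next jump exceeds $t$ with probability $\exp(-\int_0^t\alpha(Y_u)du)$. A jump from $y\in E_n$ is a birth with probability $\beta(y)/\alpha(y)$, and lands in $E_{n+1}$ according to a kernel $K_\beta(y,\cdot)$. Otherwise it is a death, and lands in $E_{n-1}$ according to $K_\delta(y,\cdot)$. The law of $X_0$ is arbitrary. We assume:
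\begin{enumerate}[label={\bf(A1)},leftmargin=12mm]
\item $\beta(\vide)>0$, $\alpha$ is bounded on each $E_n$, $\inf_{E_n}\delta>0$ for each $n\ge1$, and $X$ does not explode.
\end{enumerate}

Let $\gamma$ be $\beta$, $\delta$ or $\alpha$. Let $N^\gamma_t$ count the corresponding jumps up to time $t$, and put $N=N^\alpha$. By construction $X$ starts afresh at each jump time. It is Markov for its filtration $(\F_t)$, and $N^\gamma$ has intensity $\gamma(X_{t^-})$. LL (Section~S-4) prove these two facts for $\alpha$ bounded away from $0$ and $\infty$. They extend to (A1) by suppressing births from $E_q$ and letting $q\to\infty$.

Let $\tau=\sigma_0<\sigma_1<\cdots$ be the jump times at which $X$ enters $\vide$, equal to $\infty$ when there are no more. We set
\[R_T=\#\{i\ge0:\sigma_i\le T\},\qquad \mu(g)=\E_\vide\int_0^\tau g(X_t)\,dt,\qquad r_T=\frac{T}{\E_\vide(\tau\wedge T)}.\]
The measure $\mu$ is finite on each $E_n$, by \eqref{kac} below. We call $X$ \emph{recurrent} if $\P_y(\tau<\infty)=1$ for all $y$, and \emph{positive recurrent} if also $\E_\vide\tau<\infty$. In the latter case $\mu_\infty=\mu/\E_\vide\tau$ is the stationary distribution and the Ces\`aro limit of the laws of $X_t$, and $R_T/T\to1/\E_\vide\tau$ almost surely \citep[Chapter~10]{thorisson}.

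\subsection{Examples}

The processes of LL satisfy (A1) and are positive recurrent. So are those with constant $\beta>0$ and $\delta(y)$ proportional to $n(y)$. This is the biological hypothesis that LL examine on their data, although it violates both (H1) and the boundedness of $\alpha$. If $\beta=1$ everywhere and $\delta=1$ outside $\vide$, the process is recurrent with no stationary distribution, and $r_T$ is of order $\sqrt T$. In these examples $Y$, $K_\beta$ and $K_\delta$ are arbitrary.

\section{Estimation of the intensity functions}\label{sec:est}

\subsection{Continuous and discrete time observations}

Fix $x\in E$ and let $k=k_T(x,\cdot)$ be a measurable kernel, which measures proximity to $x$. As in LL, but with $\mu$ in place of $\mu_\infty$, put
\[v_T=\mu(k),\qquad w_T=\mu\big(k\,(\gamma-\gamma(x))\big)/v_T.\]
\begin{enumerate}[label={\bf(A2)},leftmargin=12mm]
\item $0\le k\le1$, $v_T>0$, and $k$ vanishes outside $\CC=E_0\cup\dots\cup E_{n_0}$, for some $n_0\ge1$ not depending on $T$.
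\end{enumerate}
The support condition is automatic under (H1). In general it concerns only the kernel, which the statistician can always multiply by $\1_\CC$.

The estimator of LL is $\hat\gamma(x)=S/\hat T$, with $0/0=0$. For continuous observations,
\[S=\int_0^Tk(X_{t^-})\,dN^\gamma_t,\qquad \hat T=\int_0^Tk(X_t)\,dt,\]
and we set $\Delta=0$. For frames observed at times $0=t_0<\dots<t_m=T$, with $\Delta=\max_j(t_j-t_{j-1})\le1$,
\[S=\sum_{j=0}^{m-1}k(X_{t_j})D_{j+1},\qquad \hat T=\sum_{j=0}^{m-1}k(X_{t_j})(t_{j+1}-t_j).\]
Here $D_j$ approximates the number of relevant jumps in $(t_{j-1},t_j]$, in the following sense.
\begin{enumerate}[label={\bf(A3)},leftmargin=12mm]
\item $D_j=N^\gamma_{t_j}-N^\gamma_{t_{j-1}}$ if $N_{t_j}-N_{t_{j-1}}\le1$, and $0\le D_j\le(N_{t_j}-N_{t_{j-1}})\wedge D^*$ otherwise. Either $D^*<\infty$, or $D^*=\infty$ and $\beta\le B(1+n(\cdot))$ for some constant $B$.
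\end{enumerate}
This holds under the hypotheses of LL. It also holds if $D_j$ is the indicator that the population size changes by $+1$ (for $\beta$), by $-1$ (for $\delta$) or by $\pm1$ (for $\alpha$). The effect of the motion between frames is measured by
\[\omega_\Delta(y)=\sup_{t\le\Delta}|\E_y\gamma(Y_t)-\gamma(y)|,\qquad \eta_T=\mu(k\,\omega_\Delta)/v_T.\]
Both vanish for continuous observations.

Let $\alpha_-$ be the minimum of $\beta(\vide)$ and $\inf_{\CC\setminus E_0}\delta$, and let $\alpha_+$ be the supremum of $\alpha$ on $\CC\cup E_{n_0+1}$. In this section $c$ and $C$ are positive constants depending only on $n_0$, $\alpha_-$, $\alpha_+$, and $D^*$ or $B$.

\begin{theo}\label{main}
Assume (A1)--(A3) and $\Delta\le c$. For all $T>0$, $u>0$ and $0<\epsilon\le1$,
\[\P\Big(|\hat\gamma(x)-\gamma(x)-w_T|>\epsilon+\eta_T+C\Delta,\ \hat T\ge u\Big)\le4e^{-c\epsilon^2u}.\]
Moreover $\P(\hat T\le c\,rv_T,\ R_T>r)\le e^{-c\,rv_T}$ for every integer $r\ge1$.
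\end{theo}

\begin{cor}\label{rates}
Under the same assumptions, the following holds.
\begin{enumerate}[label=(\roman*)]
\item If $X$ never leaves $\CC$, as under (H1), then for $0<\epsilon\le1$,
\[\P\big(|\hat\gamma(x)-\gamma(x)-w_T|>\epsilon+\eta_T+C\Delta\big)\le Ce^{-c\epsilon^2Tv_T}.\]
\item If $X$ is recurrent and $r_Tv_T\to\infty$, then
\[\hat\gamma(x)-\gamma(x)=w_T+O_p\big((r_Tv_T)^{-1/2}+\eta_T+\Delta\big).\]
\end{enumerate}
\end{cor}

Part (i) with $\Delta=0$ implies \eqref{LL}. In part (ii), $r_T$ is of order $T$ for every positive recurrent process, however slowly it mixes.

\medskip
\noindent{\it Example 1}: Suppose that the support of $k$ shrinks to $x$ and that $(t,y)\mapsto\E_y\gamma(Y_t)$ is continuous at $(0,x)$. Then $\Delta\to0$ implies $\eta_T\to0$, whatever the bandwidth. If $\gamma$ is Lipschitz and mean displacements are $O(t^a)$, with $a\le1$, then $\eta_T=O(\Delta^a)$. Sampling thus costs no more than the bias $O(h)$ as soon as $\Delta^a=O(h)$, to be compared with $\Delta^a=o(h^{2p+1})$ in LL.

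\medskip
\noindent{\it Example 2}: At almost every $x$, no regularity of the motion is needed. Let $E_n$ consist of the $n$-point subsets of $\R^d$. It is locally identified with $\R^{nd}$, and we take for $k$ the indicator of the Euclidean ball of radius $h\to0$ around $x\in E_n$. By continuity of the paths, $\omega_\Delta\downarrow0$ pointwise as $\Delta\downarrow0$. If $\Delta\to0$, the Lebesgue--Besicovitch differentiation theorem gives, for $\mu$-almost every $x$, $\limsup\eta_T\le\inf_{i\ge1}\omega_{1/i}(x)=0$ and $\liminf v_T/h^{nd}>0$. So for every recurrent process, $\hat\gamma(x)$ is consistent at $\mu$-almost every $x\in E_n$ if $h\to0$, $\Delta\to0$ and $r_Th^{nd}\to\infty$.

\medskip
\noindent{\it Example 3}: The support condition in (A2) cannot simply be dropped. Take $E_n=\{n\}$, $X_0=0$, $\gamma=\alpha=1$, $\beta(n)/\delta(n)=n^2/(n+1)^2$ for $n\ge1$, and $k(n)=\1_{n\ge\sqrt T}$. The stationary mass of $n$ is of order $n^{-2}$, so $Tv_T\to\infty$, and $w_T=0$. But an excursion from $0$ reaches $n$ with probability $(\sum_{j\le n}j^2)^{-1}$. Hence the support of $k$ is visited before $T$ with probability $O(T^{-1/2})$, and $\hat\gamma(x)\to0$ in probability.

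\subsection{Necessary conditions and asymptotic normality}

Let $\hat T_2$ be defined like $\hat T$, with $k^2$ in place of $k$.

\begin{theo}\label{clt}
Assume (A1)--(A3), that $X$ is positive recurrent, that $\gamma(x)>0$, and that $\Delta+\eta_T\to0$ as $T\to\infty$.
\begin{enumerate}[label=(\roman*)]
\item Suppose $\mu(k>0)=O(v_T)$. Then $\hat\gamma(x)$ is consistent for every initial law if and only if $Tv_T\to\infty$ and $w_T\to0$.
\item Suppose $v_T=O(\mu(k^2))$. If $Tv_T\to\infty$, $\mu(k|\gamma-\gamma(x)|)=o(v_T)$ and $\sqrt{Tv_T}\,(\Delta+\eta_T)\to0$, then
\[\frac{\hat T}{\sqrt{\hat\gamma(x)\hat T_2}}\,\big(\hat\gamma(x)-\gamma(x)-w_T\big)\longrightarrow\mathcal N(0,1)\quad\text{in distribution}.\]
\end{enumerate}
\end{theo}

Indicator kernels satisfy the opening condition of both parts. By (ii), the error is in general of order at least $(Tv_T)^{-1/2}$. The $O_p$ display in Proposition~3 of LL, which contains $(Tv_T)^{-1}$, should therefore be read as a bound on $\P(|\hat\gamma(x)-\gamma(x)|>\epsilon)$, which is what its proof gives.

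\subsection{Bandwidth selection}

Let $H$ be a finite set of bandwidths and let $(k_h)_{h\in H}$ be kernels satisfying (A2), non-decreasing in $h$. We index the previous quantities by $h$. Given $\ell\ge1$, let $\hat H=\{h\in H:\hat T_h\ge\ell\}$, and for $h\in\hat H$ put
\[V(h)=\sqrt{\ell/\hat T_h},\qquad A(h)=\max_{h'\in\hat H,\,h'\le h}\big(|\hat\gamma_{h'}(x)-\hat\gamma_h(x)|-2V(h')\big)_+.\]
We select a minimiser $\hat h$ of $A+2V$ on $\hat H$. This rule involves no unknown constant.

\begin{cor}\label{oracle}
Assume (A1)--(A3), $\Delta\le c$ and $T\ge1$. Let $b(h)=\max_{h'\le h}(|w_{T,h'}|+\eta_{T,h'})+C\Delta$. With probability at least $1-4|H|(1+\log_2T)e^{-c\ell}$,
\[|\hat\gamma_{\hat h}(x)-\gamma(x)|\le5\big(b(h)+V(h)\big)\quad\text{for all }h\in\hat H.\]
\end{cor}

\section{Optimal rates}\label{sec:minimax}

Each individual now has a location in $\R^d$, $d\ge2$, and a mark in the circle $\TT=\R/2\pi\mathbb Z$, for instance an orientation. Thus $E_q$ is $(\R^d\times\TT)^q$ modulo permutations. For $y,z\in E_q$, let $\dist(y,z)$ be the Euclidean distance between the two lists of locations, minimised over their orderings. Fix $x\in E_n$, $n\ge1$, with distinct locations $x_1,\dots,x_n$. Put $p=nd$ and $B_h=\{y\in E_n:\dist(x,y)\le h\}$. For $h_0$ small, each $y\in B_{h_0}$ has exactly one point near each $x_i$, and we let $f(y)\in\R^p$ list the offsets of these points from the $x_i$.

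For $s>0$, $0<a\le1$ and $M\ge1$, let $\mathcal P$ be the class of processes started at $\vide$ such that:
\begin{enumerate}[label={\bf(C\arabic*)},leftmargin=12mm]
\item $\beta(\vide)\ge1/M$, $\delta\ge1/M$ outside $\vide$, $\alpha\le M(1+n(\cdot))$ and $\E_\vide\tau\le M$.
\item The image of $\mu|_{B_{h_0}}$ by $f$ has a density between $1/M$ and $M$ on the ball of radius $h_0$.
\item On $E_{n-1}$, $E_n$ and $E_{n+1}$, $\beta$ and $\delta$ are functions of the locations. Their derivatives of order $0$ to $l=\lceil s\rceil-1$ are bounded by $M$, and those of order $l$ are $(s-l)$-H\"older with constant $M$.
\item On the same three spaces, $\E_y\dist(Y_t,y)\le Mt^a$ for $t\le1$.
\end{enumerate}
Diffusions with bounded coefficients have $a=1/2$, and motions with bounded speed have $a=1$. We take $t_j=j\Delta$ and $T=m\Delta$, and we put
\[\psi=T^{-s/(2s+p)}+\Delta^{a\nu},\qquad \nu=\begin{cases}s&\text{if }s\le1,\\ 2s/(s+1)&\text{if }s>1.\end{cases}\]

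\begin{theo}\label{minimax}
Let $\gamma$ be $\beta$, $\delta$ or $\alpha$. Let $h_0$ be small enough and $M$ large enough, independently of $T$ and $\Delta$.
\begin{enumerate}[label=(\roman*)]
\item There is an estimator $\tilde\gamma$, based on the frames $(X_{t_j})$ only, such that $\tilde\gamma-\gamma(x)=O_p(\psi)$ uniformly over $\mathcal P$, as $T\to\infty$ and $\Delta\to0$ at arbitrary relative speeds.
\item There is $c>0$ such that, for all $T\ge1$ and $\Delta\le1$, every estimator $\check\gamma$ based on the frames and on the exact numbers of births and deaths between them satisfies
\[\sup_{\mathcal P}\P\big(|\check\gamma-\gamma(x)|\ge c\,\psi\big)\ge1/4.\]
\end{enumerate}
For continuous observations, both statements hold with $\psi=T^{-s/(2s+p)}$.
\end{theo}

For $s\le1$, $\tilde\gamma$ is the estimator of LL with $k=\1_{B_h}$ and $h=T^{-1/(2s+p)}$. If $s\le1$ is unknown, apply Corollary~\ref{oracle} with dyadic bandwidths in $[1/T,h_0]$ and $\ell=(\log\log T)^2$. This gives the same rate with $T/\ell$ in place of $T$.

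For $s>1$, let $U(z)$ be the vector of the monomials of degree at most $l$ in $z\in\R^p$, starting with $1$. Put
\[h=\max\{T^{-1/(2s+p)},\Delta^{2a/(s+1)}\},\qquad U_h=U(f/h)\,\1_{B_h},\qquad g_h=(1-\|f\|/h)\,U_h.\]
Let $J$ be $E_{n+1}$, $E_{n-1}$ or their union, for $\gamma=\beta$, $\delta$ or $\alpha$ respectively. Then $\tilde\gamma$ is the first coordinate of $\hat G^{-1}\hat S$ (or $0$ if $\hat G$ is singular), where
\begin{equation}\label{locpol}
\hat G=\Delta\sum_{j=0}^{m-2}(g_hU_h^\top)(X_{t_j}),\qquad \hat S=\sum_{j=0}^{m-2}g_h(X_{t_j})\Big(2\cdot\1_J(X_{t_{j+1}})-\tfrac12\,\1_J(X_{t_{j+2}})\Big).
\end{equation}
At a given configuration, the motion may bias the extrapolated response in \eqref{locpol}, divided by $\Delta$, by as much as $\Delta^a$. After averaging against $g_h$, stationarity reduces this bias to $\Delta^{2a}/h$. Balancing this with $h^s$ gives the exponent $2s/(s+1)$.

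The term $\Delta^{a\nu}$ in (ii) comes from pairs of processes whose observations have exactly the same law for all $T$. So $\gamma(x)$ is not identifiable over $\mathcal P$ at any fixed step, and the condition $\Delta\to0$ is necessary. The bound is a worst case over motions, and a particular motion may allow a better rate. The marks are used only in the lower bound for $s>1$. We do not know whether that bound holds for unmarked points in the plane.

\appendix
\setcounter{theo}{0}\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}
\renewcommand{\thetheo}{S\arabic{theo}}
\renewcommand{\thesection}{S-\arabic{section}}

\section*{Supplementary material}

Section~\ref{S:occ} studies occupation times and Section~\ref{S:est} proves the results of Section~\ref{sec:est}. Sections~\ref{S:up} and~\ref{S:low} prove Theorem~\ref{minimax}. The constants $c$ and $C$ may change from line to line.

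\section{Occupation times}\label{S:occ}

For continuous observations let $\Lambda$ be the Lebesgue measure on $\R_+$. Otherwise, extend the grid beyond $T$ with step $\Delta$ and let $\Lambda$ put mass $t_{j+1}-t_j$ at $t_j$. Write $I(g)=\int_{[0,T)}g(X_t)\Lambda(dt)$, so that $\hat T=I(k)$.

\begin{lem}\label{occ}
Assume (A1). There are constants $c,C,C_1$ such that, for every measurable $g$ vanishing outside $\CC$ with $\|g\|_\infty\le1$:
\begin{enumerate}[label=(\alph*)]
\item for $T\ge1$, $\E R_T\le CT$ and $\E|I(g)-R_T\,\mu(g)|\le C\big(1+\Delta T\mu(|g|)+\sqrt{T\mu(|g|)}\big)$;
\item if $\|g\|_\infty\le c$ and $\mu(g)+C_1(\|g\|_\infty+\Delta)\mu(|g|)\le0$, then $\E e^{I(g)}\le4$;
\item if $g\ge0$, then $\P(I(g)\le c\,r\mu(g),\ R_T>r)\le e^{-c\,r\mu(g)}$ for every integer $r\ge1$.
\end{enumerate}
\end{lem}

\begin{proof}
\emph{Time spent in $\CC$ during a cycle.} From any $y\in\CC$, the process can enter $\vide$ through at most $n_0+1$ jumps of prescribed types, namely deaths, preceded by one birth if $y=\vide$. At each stage, the next jump has the prescribed type and occurs within time $1/(n_0+1)$ with probability at least $\alpha_-e^{-\alpha_+}/(n_0+1)$. So $\P_y(\tau\le1)\ge q$ on $\CC$, for a constant $q>0$.

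Let $\tau_t$ be the first $\sigma_i>t$, and $L_t=\Lambda\{u\in[t,\tau_t):X_u\in\CC\}$. The Markov property at a time $u\ge t$ gives
\[q\,\P(X_u\in\CC,\,u<\tau_t\mid\F_t)\le\P(u<\tau_t\le u+1\mid\F_t).\]
Intervals of length one have $\Lambda$-mass at most $2$. Integrating in $u$, we get $\E(L_t|\F_t)\le C_0:=2/q$. Any finite measure $\pi$ on $\R$ satisfies $\pi(\R)^j\le j\int\pi([u,\infty))^{j-1}\pi(du)$, because one of $j$ coordinates is the smallest. By induction on $j$, and then by one more application to $\xi=\int_{[0,\tau)}g(X_t)\Lambda(dt)$, we obtain
\begin{equation}\label{kac}
\E(L_t^j|\F_t)\le j!\,C_0^j,\qquad \E|\xi|^j\le j!\,(C_0\|g\|_\infty)^{j-1}\,\E\int_{[0,\tau)}|g|(X_t)\Lambda(dt).
\end{equation}
This holds for every initial law and every translate of $\Lambda$. In particular $\mu(\CC)\le C_0$.

\emph{Mean of a sampled cycle.} Put $\xi_0=\xi$ and $\xi_i=\int_{[\sigma_{i-1},\sigma_i)}g(X_t)\Lambda(dt)$ for $i\ge1$, with $\xi_i=0$ if $\sigma_{i-1}=\infty$. Let $\E_i$ be the conditional expectation given the past at $\sigma=\sigma_{i-1}$, on $\{\sigma<\infty\}$. Suppose first that $g\ge0$. Let $\phi(t)=\E_\vide[g(X_t)\1_{t<\tau}]$ for $t\ge0$, and $\phi(t)=0$ for $t<0$. Then $\int\phi=\mu(g)$ and $\E_i\xi_i=\int\phi(t-\sigma)\Lambda(dt)$. By staying at $\vide$ during $[0,u]$, we see that
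\[\phi(t+u)\ge e^{-\alpha_+u}\phi(t),\qquad t\in\R,\ u\ge0.\]
In the discrete case, bound $\phi(t_j-\sigma)$ from above using $\phi(t-\sigma)$ for $t\in[t_j,t_{j+1}]$, and from below using $t\in[t_j-\Delta,t_{j+1}-\Delta]$. Summing over $j$ gives
\begin{equation}\label{riemann}
e^{-\alpha_+\Delta}\mu(g)\le\E_i\xi_i\le e^{\alpha_+\Delta}\mu(g),
\end{equation}
which is trivial in the continuous case. For signed $g$, \eqref{kac} and \eqref{riemann} yield
\begin{equation}\label{cycle}
|\E_i\xi_i-\mu(g)|\le C\Delta\mu(|g|),\qquad \E_i|\xi_i|^j\le C\,j!\,(C_0\|g\|_\infty)^{j-1}\mu(|g|).
\end{equation}

\emph{Conclusion.} The index $R_T=\min\{i:\sigma_i>T\}$ is a stopping time for the sequence of cycles, and
\[I(g)=\xi_0+\xi_1+\dots+\xi_{R_T}-\xi',\qquad|\xi'|\le\|g\|_\infty L_T.\]
(a) Two entrances into $\vide$ are separated by a birth from $\vide$, so $\E R_T\le1+\alpha_+T$. By \eqref{cycle}, the stopped martingale $\sum_{i=1}^{R_T}(\xi_i-\E_i\xi_i)$ has second moment at most $CT\mu(|g|)$. Replacing each $\E_i\xi_i$ by $\mu(g)$ costs at most $C\Delta R_T\mu(|g|)$. Finally $\E|\xi_0|+\E|\xi'|\le2C_0$.

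(b) Let $C_0\|g\|_\infty\le1/2$. Expanding the exponential gives $\E e^{\xi_0}\le2$ and, for a suitable $C_1$,
\[\E_ie^{\xi_i}\le1+\mu(g)+C_1(\|g\|_\infty+\Delta)\mu(|g|)\le1.\]
By optional stopping, $\E e^{I(g)+\xi'}\le2$. By Jensen's inequality, $\E(e^{\xi'}|\F_T)\ge e^{-1/2}$. So $\E e^{I(g)}\le2e^{1/2}\le4$.

(c) With $\lambda=1/(2C_0)$, \eqref{kac} and \eqref{riemann} give $\E_ie^{-\lambda\xi_i}\le1-\lambda(1-\lambda C_0)\E_i\xi_i\le e^{-c\mu(g)}$. On $\{R_T>r\}$ we have $\sigma_r\le T$ and $I(g)\ge\xi_1+\dots+\xi_r$. Hence $\E[e^{-\lambda I(g)}\1_{R_T>r}]\le e^{-cr\mu(g)}$, and Markov's inequality concludes.
\end{proof}

\section{Proofs of the results of Section~\ref{sec:est}}\label{S:est}

\subsection{Proof of Theorem~\ref{main}}

The second claim is Lemma~\ref{occ}(c). For the first, we begin by showing that, for $\varsigma=\pm1$ and $0<\lambda\le c$,
\begin{equation}\label{supermart}
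\E\exp\Big(\lambda\varsigma S-\lambda I\big(k\,[\varsigma\gamma+\omega_\Delta+C(\lambda+\Delta)]\big)\Big)\le1.
\end{equation}
In continuous time, $\exp(\lambda\varsigma S-I((e^{\lambda\varsigma k}-1)\gamma))$ is the value at $T$ of a positive local martingale started at $1$. Since $e^z-1\le z+z^2$ for $|z|\le1$, \eqref{supermart} follows.

In discrete time, start from $y\in\CC$ and take $t\le\Delta$. For some constant $\lambda_0>0$,
\begin{equation}\label{twojumps}
\E_y\big[e^{2\lambda_0(N_t\wedge D^*)}\1_{N_t\ge2}\big]\le Ct^2.
\end{equation}
Indeed $\P_y(N_t\ge2)\le(\alpha_+t)^2$, which suffices if $D^*<\infty$. Otherwise, restart the process at its second jump. The number of jumps in the next unit of time is at most $n_0+2$ plus twice the number of births. These births are dominated by those of a Yule process of rate $B$ started from $n_0+3$ individuals. Their number is negative binomial and has a finite exponential moment, which proves \eqref{twojumps}.

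Put $D^-=\1_{N_t=N^\gamma_t=1}$ and $D^+=D^-+(N_t\wedge D^*)\1_{N_t\ge2}$. The first jump occurs before $t$ and is counted by $N^\gamma$ with probability $\E_y\int_0^t\gamma(Y_u)\exp(-\int_0^u\alpha(Y_{u'})du')du$. Together with \eqref{twojumps}, this gives
\begin{equation}\label{onestep}
|\E_yD^\pm-t\gamma(y)|\le t\,(\omega_\Delta(y)+C\Delta),\qquad \E_y\big[(D^\pm)^2e^{\lambda_0D^\pm}\big]\le Ct.
\end{equation}
Using $e^z\le1+z+z^2e^{|z|}$, we get for $\lambda\le\lambda_0$
\[\E_ye^{\pm\lambda k(y)D^\pm}\le\exp\big(\lambda t\,k(y)[\pm\gamma(y)+\omega_\Delta(y)+C(\lambda+\Delta)]\big).\]
Let $D_j^\pm$ be the same variables for the interval $(t_{j-1},t_j]$. By (A3), $D_j^-\le D_j\le D_j^+$. Conditioning successively at $t_{m-1},\dots,t_0$ proves \eqref{supermart}.

Now let $\bar\gamma=\gamma(x)+w_T=\mu(k\gamma)/v_T$, $L=2\alpha_++1$ and $\kappa=C_1L^2(\lambda+\Delta)$. For small $\lambda$ and $\Delta$ we have $\kappa\le1$. The function
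\[g=\lambda k\,[\varsigma(\gamma-\bar\gamma)+\omega_\Delta-\eta_T-\kappa]\]
satisfies $|g|\le\lambda Lk$ and $\mu(g)=-\lambda\kappa v_T$. So Lemma~\ref{occ}(b) applies, and $\E e^{I(g)}\le4$. Combining this with \eqref{supermart} by the Cauchy--Schwarz inequality,
\[\E\exp\Big(\frac\lambda2\big[\varsigma(S-\bar\gamma\hat T)-(\eta_T+C\lambda+C\Delta)\hat T\big]\Big)\le2.\]
Take $\lambda=c\epsilon$ with $C\lambda\le\epsilon/2$. If $\varsigma(\hat\gamma(x)-\bar\gamma)>\epsilon+\eta_T+C\Delta$ and $\hat T\ge u$, the exponent is at least $\lambda\epsilon u/4$. Markov's inequality, applied for both signs, completes the proof. \qed

\subsection{Proof of Corollary~\ref{rates}}

We apply Theorem~\ref{main} with $u=crv_T$, and it remains to bound $\P(R_T\le r)=\P(\sigma_r>T)$.

In case (i), \eqref{kac} for the Lebesgue measure gives $\E_ye^{\tau/(2C_0)}\le2$ for all $y\in\CC$. So $\P(\sigma_r>T)\le2^{r+1}e^{-T/(2C_0)}$. Take $r=\lfloor T/(4C_0)\rfloor$ and recall that $v_T\le C_0$. If $r=0$, the claim is trivial for large $C$.

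In case (ii), Markov's inequality for the cycle lengths truncated at $T$ gives $\P(\sigma_r>T)\le\P(\sigma_0>T/2)+2r/r_T$. Take $r=\lfloor r_T/K\rfloor$ and $\epsilon=K(r_Tv_T)^{-1/2}$. Let $T\to\infty$, then $K\to\infty$. \qed

\subsection{Proof of Theorem~\ref{clt}}

(i) If $Tv_T\to\infty$, Corollary~\ref{rates}(ii) shows that consistency is equivalent to $w_T\to0$. Suppose instead that $Tv_T$ is bounded along a subsequence, and let $X_0=\vide$, so that $[0,\sigma_0)$ is also a cycle. Call a cycle active if it contains a jump from $\{k>0\}$. In discrete time, call it active if it contains a $t_j$ with $k(X_{t_j})>0$ and $N_{t_{j+1}}>N_{t_j}$. Either event is decided by the end of the cycle. By \eqref{riemann}, its probability given the earlier cycles is at most $C\mu(k>0)=O(1/T)$. So, with probability bounded away from zero, none of the first $\lceil2T/\E_\vide\tau\rceil$ cycles is active. These cycles cover $[0,T]$ with probability tending to one. Hence $\P(\hat\gamma(x)=0)$ does not tend to $0$, and $\hat\gamma(x)$ is not consistent.

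(ii) In continuous time let $W=S-I(k\gamma)$. In discrete time let $W=\sum_jk(X_{t_j})(D^-_{j+1}-\E(D^-_{j+1}|\F_{t_j}))$. In both cases $W$ is the terminal value of a martingale with jumps bounded by $1$. By \eqref{onestep} and Lemma~\ref{occ}(a),
\[\E|S-I(k\gamma)-W|+\E|\langle W\rangle-I(k^2\gamma)|\le2\,\E I\big(k(\omega_\Delta+C\Delta)\big)=o(\sqrt{Tv_T}).\]
The function $g=k(\gamma-\bar\gamma)$ has $\mu(g)=0$ and $\mu(|g|)=o(v_T)$, so Lemma~\ref{occ}(a) gives $I(g)=o_p(\sqrt{Tv_T})$. Thus $S-\bar\gamma\hat T=W+o_p(\sqrt{Tv_T})$.

Put $s_T^2=T\mu_\infty(k^2)$, which is of order $Tv_T$. The same lemma and the convergence of $R_T/T$ give $\hat T_2/s_T^2\to1$ and $\langle W\rangle/s_T^2\to\gamma(x)$ in probability. Martingales whose jumps tend to zero uniformly, and whose terminal brackets converge in probability to a constant, are asymptotically normal with that variance \citep[Theorem~VIII.3.33]{JS}. So $W/s_T\to\mathcal N(0,\gamma(x))$. Since $\hat\gamma(x)\to\gamma(x)$ by Corollary~\ref{rates}(ii), the result follows. \qed

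\subsection{Proof of Corollary~\ref{oracle}}

For $h\in H$ and $0\le i\le\log_2T$, apply Theorem~\ref{main} with $u=2^i\ell$ and $\epsilon=2^{-(i+1)/2}$. When $2^i\ell\le\hat T_h<2^{i+1}\ell$ we have $\epsilon\le V(h)$. So, with the stated probability, $|\hat\gamma_h(x)-\gamma(x)|\le b(h)+V(h)$ for all $h\in\hat H$. As $b$ is non-decreasing and $V$ is non-increasing, this gives $A(h)\le2b(h)$.

If $h\le\hat h$, then $|\hat\gamma_{\hat h}(x)-\hat\gamma_h(x)|\le A(\hat h)+2V(h)\le A(h)+4V(h)$. If $h>\hat h$, the same difference is at most $A(h)+2V(\hat h)\le2A(h)+2V(h)$. The triangle inequality concludes. \qed

\section{Proof of the upper bound in Theorem~\ref{minimax}}\label{S:up}

Constants and $O_p$ terms are uniform over $\mathcal P$. We take $n_0=n$ and write $\rho=\Delta^a\ge\Delta$. Continuous observations can be subsampled with an arbitrarily small step, so we only treat $\Delta>0$. Since $\P(R_T\le r)\le(r+1)M/T$, we have $T/R_T=O_p(1)$.

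For $s\le1$, take $k=\1_{B_h}$ and the indicators $D_j$ described after (A3). Then $v_T\ge ch^p$, $|w_T|\le Mh^s$ and, by Jensen's inequality, $\eta_T\le C\rho^s$. Theorem~\ref{main} bounds the error by $O_p(h^s+(Th^p)^{-1/2}+\rho^s)$, which is $O_p(\psi)$.

Let now $s>1$. Denote by $P_t$ the semigroup of $X$, and put $\bar P=\Delta^{-1}\int_0^\Delta P_t\,dt$. Write $\1_J(y)=\iota(n(y))$ and
\[\Gamma(y)=\beta(y)[\iota(n(y)+1)-\iota(n(y))]+\delta(y)[\iota(n(y)-1)-\iota(n(y))].\]
This function is bounded and equals $\gamma$ on $E_n$. It is Lipschitz on each of $E_{n-1}$, $E_n$ and $E_{n+1}$, whose union we call $E'$. Compensating $N^\beta$ and $N^\delta$ gives $P_t\1_J=\1_J+\int_0^tP_u\Gamma\,du$. Hence, on $E_n$,
\[2P_\Delta\1_J-\tfrac12P_{2\Delta}\1_J=\Delta\gamma_\Delta,\qquad\text{where }\gamma_\Delta=\tfrac12(3\bar P-P_\Delta\bar P)\Gamma.\]

\begin{lem}\label{weak}
For $\Delta\le1/2$ and $h\le h_0$, we have $|\gamma_\Delta-\gamma|\le C\rho$ on $E_n$, and $\|\mu(g_h(\gamma_\Delta-\gamma))\|\le Ch^p\rho^2/h$.
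\end{lem}

\begin{proof}
Let $\Gamma_t=P_t\Gamma-\Gamma$ for $t\le2\Delta$. It is bounded by $C$ on $E$. From a state of $E'$, a jump occurs before $t$ with probability $O(\Delta)$, so (C4) gives $|\Gamma_t|\le C\rho$ on $E'$. The first claim follows. Next, expanding the products shows that
\begin{equation}\label{second}
\gamma_\Delta-\Gamma=-\frac1{2\Delta}\int_0^\Delta\big[(P_t-\mathrm{Id})\Gamma_{\Delta-t}+(P_\Delta-\mathrm{Id})\Gamma_t\big]dt.
\end{equation}
Let $g$ be the positive or negative part of a coordinate of $g_h$. It is bounded, supported in $B_h$ and $C/h$-Lipschitz on $E_n$. For $t,u\le\Delta$, the invariance of the finite measure $\mu$ gives
\begin{equation}\label{parts}
\mu\big(g\,(P_u-\mathrm{Id})\Gamma_t\big)=\E_\mu\big[(g(X_0)-g(X_u))\,\Gamma_t(X_u)\big].
\end{equation}
If $X_u\notin E'$, the integrand vanishes unless $X_0\in B_h$ and $N_u\ge2$. This event contributes $O(h^p\Delta^2)$. The rest is at most $C\rho\,\E_\mu|g(X_0)-g(X_u)|$. By invariance again, $g(X_0)-g(X_u)$ has integral zero. Its positive part vanishes unless $X_0\in B_h$, so (C2) and (C4) give
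\[\E_\mu|g(X_0)-g(X_u)|=2\,\E_\mu(g(X_0)-g(X_u))_+\le Ch^p(\rho/h+\Delta).\]
Thus \eqref{parts} is $O(h^p\rho^2/h)$, and \eqref{second} gives the second claim.
\end{proof}

Our choice of $h$ satisfies $h\to0$ and $Th^p\to\infty$. By Taylor's formula, $\gamma=U_h^\top\vartheta+O(h^s)$ on $B_h$, for a vector $\vartheta$ with first coordinate $\gamma(x)$. Define $I$ with horizon $T-\Delta$. Then
\[\hat S-\hat G\vartheta=\big(\hat S-I(g_h\gamma_\Delta)\big)+I(\tilde g),\qquad \tilde g=g_h\,(\gamma_\Delta-U_h^\top\vartheta).\]
The $j$th summand of the first term is $\F_{t_{j+2}}$-measurable and centred given $\F_{t_j}$. Its second moment is at most $C\Delta\,\P(X_{t_j}\in B_h)$. Invariance gives $\P_\vide(X_t\in B_h)\le\mu(B_h)/\mu(E_0)=\beta(\vide)\mu(B_h)\le Ch^p$. Separating even and odd $j$, we find that the first term is $O_p(\sqrt{Th^p})$.

By Lemma~\ref{weak}, $\|\tilde g\|\le C(h^s+\rho)\1_{B_h}$ and $\|\mu(\tilde g)\|\le Ch^p(h^s+\rho^2/h)$. Since $\Delta\rho\le\rho^2$, Lemma~\ref{occ}(a) gives
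\[I(\tilde g)=O_p\big(Th^p(h^s+\rho^2/h)+\sqrt{Th^p}\big).\]
The same lemma gives $\hat G=R_{T-\Delta}\,\mu(g_hU_h^\top)+o_p(Th^p)$. By (C2), the symmetric matrix $\mu(g_hU_h^\top)$ dominates $M^{-1}h^p\int(1-\|z\|)_+U(z)U(z)^\top dz$, and this integral is positive definite. So $\|\hat G^{-1}\|=O_p(1/(Th^p))$, and
\[\tilde\gamma-\gamma(x)=O_p\big(h^s+\rho^2/h+(Th^p)^{-1/2}\big)=O_p(\psi).\]
This proves (i). \qed

\section{Proof of the lower bound in Theorem~\ref{minimax}}\label{S:low}

It suffices to treat the two terms of $\psi$ separately. For each term, we construct two processes of $\mathcal P$ whose values of $\gamma(x)$ differ by at least a constant times this term, and whose observations are at total variation distance at most $1/2$. Any estimator then errs by at least half the difference, with probability at least $1/4$, under one of the two.

Translate so that $x_1=0$. Fix $r\le1/16$ such that the cubes $x_i+[-4r,4r]^d$ are disjoint, and let $h_0\le r/2$.

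\subsection{Branching models}

A \emph{branching model} is given by three objects:
\begin{itemize}
\item a set $\DD=\DD_1\cup\bigcup_{i\ge2}(x_i+[-r,r]^d)\times\TT$, where $[-r/2,r/2]^d\times\TT\subset\DD_1\subset[-2r,2r]^d\times\TT$;
\item a measurable flow $(\Phi_t)$ on $\R^d\times\TT$ with continuous orbits, which fixes the points outside $\DD_1$, preserves the Lebesgue measure and satisfies $\Phi_\Delta=\mathrm{Id}$;
\item a continuous function $F$ of the location, with values in $[3/4,5/4]$.
\end{itemize}
Individuals immigrate into $\DD$ with intensity $F(e)\,de\,dt$ and follow $\Phi$. An individual in state $e$ gives birth to a copy of itself at rate $F(e)$ and dies at rate $2F(e)$. Thus
\begin{equation}\label{branch}
\beta(y)=\int_\DD F+\sum_{e\in y}F(e),\qquad\delta(y)=2\sum_{e\in y}F(e).
\end{equation}
Let $\bar F(e)=\Delta^{-1}\int_0^\Delta F(\Phi_te)\,dt$.

\begin{lem}\label{alias}
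Every branching model started at $\vide$ satisfies (C1) and (C2), with $M$ depending only on $n$, $d$ and $r$. For a given $\DD$, the joint law of the frames and of the numbers of births and deaths between them depends on $(\Phi,F)$ only through the restriction of $\bar F$ to $\DD$.
\end{lem}

\begin{proof}
Take a Poisson process of points $(e,v)\in\DD\times\R_+$ with Lebesgue intensity. Attach to each point an independent linear birth-death process $Z$ with individual birth rate $1$ and death rate $2$, with $Z(0)=1$ and $Z=0$ at negative times. Put $\chi_e(t)=\int_0^tF(\Phi_ue)\,du$. At time $t$, let the family $(e,v)$ consist of $Z(\chi_e(t)-v)$ individuals in state $\Phi_te$.

This family is founded at the time $t$ where $\chi_e(t)=v$. So the pairs $(e,t)$ have intensity $F(\Phi_te)\,de\,dt$. As $\Phi_t$ preserves $\DD$ and the Lebesgue measure, the immigrants have the required intensity. The time change gives the required individual rates, so this construction realises the model. At time $j\Delta$, the family is in state $e$ and its clock shows $j\Delta\bar F(e)-v$. This proves the second claim.

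When the population has size $q$, it increases at rate at most $\frac54(|\DD|+q)$ and decreases at rate at least $\frac32q$. The chain with exactly these rates has a finite mean hitting time $\mathcal T(q)$ of $0$, which increases with $q$. So $\mathcal T(n(X_t))+t$ is a local supermartingale until $X$ hits $\vide$. This gives $\E_\vide\tau\le1/\beta(\vide)+\mathcal T(1)$, and (C1) follows.

At any time $t$, the states of the living families form a Poisson process with intensity at most $\int_0^\infty\E Z(v)\,dv=1$. A configuration of $B_{h_0}$ consists of $n$ distinct families. So on $\{X_t\in B_{h_0}\}$, the density of $f(X_t)$ is at most $(2\pi)^n$. This bound passes to $\mu_\infty$ and gives the upper bound in (C2). For the lower bound, take $t\in[1,2]$ and consider the event that exactly $n$ jumps, all of them immigrations, occur before $t$. On this event $t<\tau$, and the states of the $n$ individuals have a density bounded below on $\DD^n$.
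\end{proof}

\subsection{The term in $T$}

Let $\P_0$ be the branching model with $\DD_1=[-r,r]^d\times\TT$, $F=1$ and no motion. Let $h=h_0T^{-1/(2s+p)}$ and $\phi=c\,h^s\phi_0(f/h)\1_{B_h}$, where $\phi_0\ge0$ is smooth, supported in the unit ball, and $\phi_0(0)=1$. Define $\P_1$ by multiplying $\beta$ and $\delta$ by $1+\phi$, with the same kernels $K_\beta$ and $K_\delta$. This is a time change, which divides $\mu$ by $1+\phi$. So both processes belong to $\mathcal P$ for large $M$, and their values of $\gamma(x)$ differ by at least $ch^s$.

By Girsanov's formula for point processes, the Kullback--Leibler divergence between the laws of the whole paths on $[0,T]$ is
\[\E_0\int_0^T\big(\alpha\,[\phi-\log(1+\phi)]\big)(X_t)\,dt\le Cc^2Th^{2s+p}.\]
This is at most $1/2$ for small $c$. By Pinsker's inequality, the total variation distance is then at most $1/2$.

\subsection{The term in $\Delta$}

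Let $\rho=c_0\Delta^a$, with $c_0$ a small constant. We construct two branching models $(\Phi^1,F_1)$ and $(\Phi^2,F_2)$ on the same $\DD$ with the following properties:
\begin{enumerate}[label=(\alph*)]
\item $\bar F_1=\bar F_2$ on $\DD$;
\item $F_2(0)-F_1(0)=\rho^\nu$, and $F_1=F_2=1$ outside $[-3r,3r]^d$;
\item $F_1$ and $F_2$ have H\"older norms of order $s$ bounded by $C$;
\item along each orbit, the location has speed at most $C\rho/\Delta$.
\end{enumerate}
By (d) and periodicity, displacements are at most $C\rho\min(1,t/\Delta)\le Ct^a$. With (c) and Lemma~\ref{alias}, both models are therefore in $\mathcal P$. By (a), their observations have the same law. Moreover $\int_\DD F_1=\int_\DD\bar F_1=\int_\DD\bar F_2=\int_\DD F_2$. So \eqref{branch} and (b) show that each of $\beta(x)$, $\delta(x)$ and $\alpha(x)$ differs by at least $\rho^\nu$ between the two models, as required.

\medskip
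\emph{Case $s\le1$.} Let $\DD_1=[-r,r]^d\times\TT$ and $o=(\rho,0,\dots,0)$, with $3\rho\le r$ and $\rho^s\le1/4$. Both flows rotate the ball of centre $o$ and radius $2\rho$ about $o$, in the plane of the first two coordinates, with period $\Delta$. They fix the marks and all other points. Take $F_1=1$ and
\[F_2(u)=1+\rho^sG\big((u-o)/\rho\big),\qquad G(z)=-z_1(2-\|z\|)_+.\]
The function $G$ is Lipschitz, is bounded by $1$, equals $1$ at $-o/\rho$, and has mean zero on each circle of rotation. Properties (a)--(d) follow.

\medskip
\emph{Case $s>1$.} Let $h=\rho^{2/(s+1)}$, so that $h\ge\rho$ and $\rho^2/h=h^s=\rho^\nu$. Take a smooth $\zeta_0$ supported in $[-1,1]$ with $\zeta_0'(0)=1$. For $w\in\R$ and $\theta\in\TT$, put
\[\zeta(w)=\rho\,\zeta_0(w/h),\qquad G(w)=\rho\,\zeta'(w)=h^s\zeta_0'(w/h),\qquad z(w,\theta)=-2\zeta(w)\sin\theta+G(w)\cos2\theta.\]
Then $|z|+|\partial_\theta z|\le C\rho$ and $|\partial_wz|\le C$. For small $c_0$ we have $|z|\le r/2$, $|G|\le r$ and $3h\le r$. For a state $(u,\theta)$, define
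\[\tilde u_1=u_1-z(u_2,\theta),\qquad\tilde u_2=u_2-\rho\sin\theta,\qquad\DD_1=\{(u,\theta):(\tilde u_1,u_2,\dots,u_d)\in[-r,r]^d\}.\]
Replacing $u_1$ by $\tilde u_1$, and then $u_2$ by $\tilde u_2$, preserves the Lebesgue measure.

On $\DD_1$, the flow $\Phi^1$ turns $\theta$ at speed $2\pi/\Delta$ and keeps $(\tilde u_1,u_2,u_3,\dots,u_d)$ fixed. On $\DD_1\cap\{|\tilde u_2|\le2h\}$, the flow $\Phi^2$ turns $\theta$ at the same speed and keeps $(\tilde u_1,\tilde u_2,u_3,\dots,u_d)$ fixed. Each flow is the identity elsewhere. Both preserve $\DD_1$ and the Lebesgue measure, and both satisfy (d).

Let $\varphi:\R^d\to[0,1]$ be smooth, equal to $1$ on $[-2r,2r]^d$ and supported in $[-3r,3r]^d$. Put
\[F_1(u)=1+\varphi(u)\,u_1,\qquad F_2(u)=1+\varphi(u)\,(u_1+G(u_2)).\]
These functions take values in $[3/4,5/4]$ and satisfy (b) and (c).

It remains to check (a), which is clear outside $\DD_1$. On $\DD_1$ we have $F_1=1+\tilde u_1+z$ and $F_2=1+\tilde u_1+z+G$. For fixed $u_2$, the function $z$ has mean zero in $\theta$, so $\bar F_1=1+\tilde u_1$. Along a non-constant orbit of $\Phi^2$ we have $u_2=\tilde u_2+\rho\sin\theta$, and hence
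\[\frac{d}{d\theta}\big[2\zeta(u_2)\cos\theta\big]=-2\zeta(u_2)\sin\theta+2\rho\,\zeta'(u_2)\cos^2\theta=z(u_2,\theta)+G(u_2).\]
So $z+G$ has mean zero on this orbit. At the other points of $\DD_1$ we have $|u_2|>2h-\rho\ge h$, so $z=G=0$. In both cases $\bar F_2=1+\tilde u_1=\bar F_1$. This completes the proof of Theorem~\ref{minimax}. \qed

\begin{thebibliography}{99}\small
\bibitem[Aza\"is and Denis(2025)]{AD} Aza\"is, R. and S. Denis (2025). Asymptotic analysis and practical evaluation of jump rate estimators in piecewise-deterministic Markov processes. arXiv:2502.14621.
\bibitem[Aza\"is and Muller-Gueudin(2016)]{AM} Aza\"is, R. and A. Muller-Gueudin (2016). Optimal choice among a class of nonparametric estimators of the jump rate for piecewise-deterministic Markov processes. \emph{Electron. J. Stat.} 10. arXiv:1506.07722.
\bibitem[Balsollier and Lavancier(2024)]{BL} Balsollier, L. and F. Lavancier (2024). Parametric estimation and LAN property of the birth-death-move process with mutations. arXiv:2404.19367.
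\bibitem[Delattre and Ga\"iffas(2011)]{DG} Delattre, S. and S. Ga\"iffas (2011). Nonparametric regression with martingale increment errors. \emph{Stochastic Process. Appl.} 121. arXiv:1010.6209.
\bibitem[Fitzsimmons and Pitman(1999)]{FP} Fitzsimmons, P. J. and J. Pitman (1999). Kac's moment formula and the Feynman--Kac formula for additive functionals of a Markov process. \emph{Stochastic Process. Appl.} 79, 117--134.
\bibitem[Goldenshluger and Lepski(2011)]{GL} Goldenshluger, A. and O. Lepski (2011). Bandwidth selection in kernel density estimation: oracle inequalities and adaptive minimax optimality. \emph{Ann. Statist.} 39, 1608--1632.
\bibitem[Hammer et~al.(2019)]{HHB} Hammer, M., R. H\"opfner and T. Berg (2019). Ergodic branching diffusions with immigration: properties of invariant occupation measure, identification of particles under high-frequency observation, and estimation of the diffusion coefficient at nonparametric rates. arXiv:1905.02656.
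\bibitem[H\"opfner et~al.(2002)]{HHL} H\"opfner, R., M. Hoffmann and E. L\"ocherbach (2002). Non-parametric estimation of the death rate in branching diffusions. \emph{Scand. J. Statist.} 29, 665--692.
\bibitem[Jacod and Shiryaev(2003)]{JS} Jacod, J. and A. N. Shiryaev (2003). \emph{Limit Theorems for Stochastic Processes}, 2nd ed. Springer.
\bibitem[Krell and Schmisser(2021)]{KS} Krell, N. and E. Schmisser (2021). Nonparametric estimation of jump rates for a specific class of piecewise deterministic Markov processes. \emph{Bernoulli} 27. arXiv:1901.10166.
\bibitem[Lavancier and Le~Gu\'evel(2021)]{LL} Lavancier, F. and R. Le Gu\'evel (2021). Spatial birth-death-move processes: basic properties and estimation of their intensity functions. \emph{J. R. Stat. Soc. B} 83, 798--825. Numbering refers to arXiv:2002.05423.
\bibitem[Lavancier et~al.(2025)]{LLM} Lavancier, F., R. Le Gu\'evel and E. Manent (2025). Feller and ergodic properties of jump-move processes with applications to interacting particle systems. \emph{Adv. Appl. Probab.} 57, 65--100.
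\bibitem[Loukianova and L\"ocherbach(2009)]{LoLo} Loukianova, D. and E. L\"ocherbach (2009). Deviation inequalities for centered additive functionals of recurrent Harris processes having general state space. arXiv:0903.2408.
\bibitem[Phillips(1973)]{phillips} Phillips, P. C. B. (1973). The problem of identification in finite parameter continuous time models. \emph{J. Econometrics} 1, 351--362.
\bibitem[Preston(1975)]{preston} Preston, C. (1975). Spatial birth-and-death processes. \emph{Bull. Inst. Internat. Statist.} 46, 371--391.
\bibitem[Thorisson(2000)]{thorisson} Thorisson, H. (2000). \emph{Coupling, Stationarity, and Regeneration}. Springer.
\bibitem[Tsybakov(2009)]{tsybakov} Tsybakov, A. B. (2009). \emph{Introduction to Nonparametric Estimation}. Springer.
\end{thebibliography}

\end{document}
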